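\documentclass[sigconf,nonacm]{acmart}
\usepackage{booktabs}
\usepackage{enumitem}

\newcommand*{\logic}[1]{\textup{\textsf{#1}}}
\newcommand*{\ltl}{\logic{LTL}}
\newcommand*{\mtl}{\logic{MTL}}
\newcommand*{\mitl}{\logic{MITL}}
\newcommand*{\emitl}{\logic{EMITL}}
\newcommand*{\nmtl}{\logic{NMTL}}
\newcommand*{\nmitl}{\logic{NMITL}}
\newcommand*{\lemitl}{\logic{LEMITL}}
\newcommand*{\mso}{\logic{MSO}}
\newcommand*{\vpa}{\logic{VPA}}
\newcommand*{\pta}{\logic{PDTA}}
\newcommand*{\AP}{\logic{AP}}
\newcommand*{\EXP}{\mathrm{EXPTIME}}
\newcommand*{\TWOEXP}{\mathrm{2EXPTIME}}
\newcommand*{\until}{\mathbin{\mathbf{U}}}
\newcommand*{\since}{\mathbin{\mathbf{S}}}
\DeclareMathOperator{\eventually}{\mathbf{F}}
\DeclareMathOperator{\globally}{\mathbf{G}}
\DeclareMathOperator{\nextx}{\mathbf{X}}
\DeclareMathOperator{\prevy}{\mathbf{Y}}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\key}{key}
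\DeclareMathOperator{\opt}{opt}
\newcommand*{\A}{\mathcal{A}}
\newcommand*{\Sys}{\mathcal{S}}
\newcommand*{\call}{\mathit{call}}
\newcommand*{\ret}{\mathit{ret}}
\newcommand*{\intl}{\mathit{int}}
\newcommand*{\now}{\mathit{now}}
\newcommand*{\eps}{\varepsilon}
\renewcommand*{\phi}{\varphi}

\begin{document}
\title{Relaxing Punctuality in the Presence of Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metric Temporal Logic can be adapted to recursive programs by adding
modalities that skip over procedure calls or climb the call stack.
Bozzelli, Murano, and Peron showed that the resulting logic is
undecidable, and that it becomes decidable if every interval is unbounded
or starts at $0$. They left open the fragment that only forbids singular
intervals, which is the nested counterpart \nmitl{} of Metric Interval
Temporal Logic. We prove that satisfiability and pushdown model checking
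for \nmitl{} are $\TWOEXP$-complete, over both finite and infinite timed
words, and $\EXP$-complete if constants are written in unary. The upper
bounds also hold for a larger logic with automata modalities, and for
systems that can test the age of stack symbols. The proof builds on Ho's
use of automata modalities to reduce two-sided timing constraints to
one-sided ones, whose obligations can be merged. The method also yields a
transfer theorem: over any class of words with links that has a decidable
monadic second-order theory, all non-punctual modalities definable in that
theory can be added without losing decidability.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Timed logics}
In \emph{Metric Temporal Logic} (\mtl{}), the formula
$\phi_1\until_I\phi_2$ requires the delay to a \emph{witness} of $\phi_2$
to lie in the interval $I$. Satisfiability is undecidable over infinite
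timed words, and decidable but not primitive recursive over finite
ones~\cite{OW06,OW07}. The classical remedy, due to Alur, Feder, and
Henzinger~\cite{AFH96}, is to forbid singular intervals. This gives
\emph{Metric Interval Temporal Logic} (\mitl{}), which is
$\mathrm{EXPSPACE}$-complete. Its decidability comes from the fact that a
bounded number of clocks can represent all the obligations pending at any
moment.

\paragraph{Calls and returns}
A specification of a recursive program often concerns one invocation of a
procedure, or the invocations currently on the stack. The untimed logic
\logic{CaRet}~\cite{AEM04} offers \emph{abstract} modalities for the first
purpose, which jump from a call to its return, and \emph{caller}
modalities for the second. Bozzelli, Murano, and Peron~\cite{BMP18} added
intervals to these modalities and obtained \emph{Nested Metric Temporal
Logic} (\nmtl{}). They proved that \nmtl{} is undecidable even over finite
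timed words, and that the fragment whose intervals are unbounded or start
at $0$ is $\EXP$-complete. They left open whether forbidding singular
intervals is enough for decidability. We call this fragment \nmitl{}.

\begin{example}\label{ex:lease}
Suppose that a procedure acquiring a lease must itself send a renewal
between $10$ and $12$ time units later. Renewals sent by the procedures it
calls do not count. Using the abstract `until', this is
\[
\globally\big(\mathit{acquire}\Rightarrow
  \top\until^{a}_{[10,12]}\mathit{renew}\big).
\]
\end{example}

\begin{example}\label{ex:auth}
Suppose that a write is allowed only if the stack contains a call to an
authorising procedure that is between $5$ and $60$ time units old. Using
the caller `since', this is
\[
\globally\big(\mathit{write}\Rightarrow
  \top\since^{c}_{[5,60]}\mathit{auth}\big).
\]
\end{example}

The usual argument for \mitl{} does not apply to these formulae. In
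Example~\ref{ex:lease}, every suspended invocation has its own pending
obligations. They keep ageing during the suspension, and a renewal in one
invocation does nothing for the others. Their number thus grows with the
depth of the stack.

\paragraph{Contributions}
We show that satisfiability and model checking for \nmitl{} are
$\TWOEXP$-complete (Theorem~\ref{thm:complete}). To our knowledge, even
their decidability was unknown. More precisely, we solve both problems in
time exponential in the size of the input and in the largest ratio
$b/(b-a)$ over the bounded intervals, with endpoints $a<b$, of the formula
(Theorem~\ref{thm:upper}). This ratio is $1$ in the decidable fragment
of~\cite{BMP18}, so we recover its $\EXP$ bound. Our bound also covers
automata modalities and systems with a timed stack. Finally, we show that
the decidability of non-punctual modalities extends to every class of
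words with links that has a decidable monadic second-order (\mso{}) theory
(Theorem~\ref{thm:mso}). This includes, for example, multi-stack behaviours
with a bounded number of phases.

We start from two ideas in Ho's work~\cite{Ho19} on \emitl{}, the extension
of \mitl{} with automata modalities over ordinary timed words. First, an
automaton can locate a witness by counting sparse positions, after which a
two-sided constraint splits into two one-sided ones. Second, one-sided
obligations that reach the same location of the automaton can be merged.
Section~\ref{sec:onesided} adapts the first idea to automata that jump
along links. With a stack, the second idea no longer bounds the number of
obligations pending at a given time. It does bound the number of values
needed \emph{at each position}. In Section~\ref{sec:vpa} we therefore use
no clocks. We attach the merged values to positions, and let an untimed
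pushdown automaton check that the constraints between them can be met.

\paragraph{Related work}
Automata modalities for timed logics go back to Wilke~\cite{Wilke94}. That
a non-singular interval is sensitive only to the first and last witnesses
in a short stretch of time is a classical observation~\cite{AFH96,HR05}.
The merging of one-sided obligations has since been extended to several
clocks~\cite{KMMP23}. These works concern behaviours without a stack.
Untimed automata that jump over calls were studied by
Bozzelli~\cite{Boz07}.

Pushdown systems with global clocks were introduced in~\cite{BER95}, and
ages of stack symbols in~\cite{AAS12}; see also~\cite{CL15}. Akshay,
Gastin, and Krishna~\cite{AGK18} view the runs of such systems as graphs
with timing constraints. With Jug\'e~\cite{AGJK19}, they showed that the
existence of suitable timestamps for such a graph is logically definable,
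by guessing integer parts and excluding cycles among fractional parts. We
use this idea too. In those works the constraints are supplied by the
transitions of a system. Here they must be extracted from a formula, in
which a modality may be negated and may have unboundedly many candidate
witnesses.

\section{Nested timed logics and automata}\label{sec:prelim}

\paragraph{Timed words with links}
A \emph{linked word} $w$ consists of a non-empty, finite or infinite word
$\sigma_1\sigma_2\dots$ over $2^{\AP}$ and relations $E_1,\dots,E_m$ on its
positions. Each $E_e$ is an injective partial function with $i<j$ for all
$(i,j)\in E_e$; these pairs are the \emph{links}. We write $E_0$ for the
successor relation and call the pairs in $E_0,\dots,E_m$ \emph{edges}.
A \emph{direction} is a number $\eps\in\{+1,-1\}$. If $(i,j)\in E_e$, then
$j$ is the \emph{$(e,+1)$-neighbour} of $i$ and $i$ is the
\emph{$(e,-1)$-neighbour} of $j$. We say that $j$ is on the
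\emph{$\eps$-side} of $i$ if $\eps(j-i)\geq0$.

A \emph{timing} of $w$ is a non-decreasing sequence $\tau_1,\tau_2,\dots$
of non-negative reals, one for each position, that is unbounded if $w$ is
infinite. The pair $\rho=(w,\tau)$ is a \emph{timed word}. All our results
hold over finite words and over infinite words.

\paragraph{Nested words}
In a \emph{nested word}, $m=1$ and each letter contains exactly one of the
propositions $\call$, $\ret$, and $\intl$. A call is \emph{open after} $i$
if it occurs at or before $i$ and is not matched with a return at or before
$i$. A return at $j$ is matched with the last call open after $j-1$, if
there is one, and $E_1$ consists of the matched pairs. Unmatched calls and
returns are allowed.

The \emph{abstract successor} of a call is its matching return, if any. The
abstract successor of any other position $i$ is $i+1$, provided that $i+1$
exists and is not a return. The \emph{caller} of $i$ is the last call
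before $i$ that is unmatched or is matched with a return after $i$, if
there is such a call.

\paragraph{Nested timed logics}
Intervals have endpoints in $\mathbb{N}\cup\{\infty\}$ and are always
\emph{non-singular}, that is, $\inf I<\sup I$. The formulae of \nmitl{} are
\[
\phi::=\top\mid p\mid\neg\phi\mid\phi\wedge\phi\mid
\phi\until^{\pi}_I\phi\mid\phi\since^{\pi'}_I\phi,
\]
where $p\in\AP$, $\pi\in\{g,a\}$, and $\pi'\in\{g,a,c\}$. Each modality
determines a path $i=i_0,i_1,\dots$ from a position $i$. For $\until^g$ and
$\until^a$ it iterates the successor and the abstract successor,
respectively. For $\since^g$ and $\since^a$ it iterates their inverses, and
for $\since^c$ it iterates the caller function. The modality, with
arguments $\phi_1$ and $\phi_2$, holds at $i$ iff there is $k\geq1$ such
that $\phi_2$ holds at $i_k$, $\phi_1$ holds at $i_1,\dots,i_{k-1}$, and
$|\tau_{i_k}-\tau_i|\in I$. A timed word \emph{satisfies} $\phi$ if $\phi$
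holds at position $1$.

We drop the superscript $g$ and the interval $[0,\infty)$. We write
$\nextx_I\phi$ for $\bot\until_I\phi$, $\prevy\phi$ for $\bot\since\phi$,
$\eventually_I\phi$ for $\top\until_I\phi$, and $\globally_I\phi$ for
$\neg\eventually_I\neg\phi$. A formula can thus be asserted at all
positions by $\phi\wedge\globally\phi$.

\paragraph{Automata modalities}
The logic \lemitl{} (\emph{linked} \emitl{}) is interpreted over arbitrary
timed words with links. It has propositions, Boolean connectives, and
modalities $\A^\eps_I$. Here $\A=\langle S,s_0,\Delta,F\rangle$ is a finite
automaton whose transitions have the form
$s\xrightarrow{\alpha,e,\beta}s'$. The \emph{tests} $\alpha$ and $\beta$
are formulae, which count as subformulae, and $0\leq e\leq m$.

A \emph{configuration} is a pair $(i,s)$ of a position and a location. The
transition above gives a \emph{step} $(i,s)\to(j,s')$ if $j$ is the
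$(e,\eps)$-neighbour of $i$, $\alpha$ holds at $i$, and $\beta$ holds at
$j$. A position $j$ is a \emph{witness} of $(i,s)$ if
$(i,s)\to^*(j,s')$ for some $s'\in F$. A configuration is \emph{live} if it
has a witness. Then $\A^\eps_I$ holds at $i$ iff $(i,s_0)$ has a witness
$j$ with $|\tau_j-\tau_i|\in I$.

An interval is \emph{one-sided} if it is an \emph{upper bound} $[0,c)$ or
$[0,c]$, or a \emph{lower bound} $[c,\infty)$ or $(c,\infty)$. We write
such an interval as `${\bowtie}\,c$' with
${\bowtie}\in\{<,\leq,\geq,>\}$. The fragment $\lemitl_{0,\infty}$ uses only
one-sided intervals. Any other interval is bounded, with endpoints $a<b$.
We let $K(\phi)$ be the maximum of $\lfloor b/(b-a)\rfloor+1$ over these
other intervals of $\phi$, or $1$ if there are none. The size $|\phi|$
counts distinct subformulae, the sizes of automata, and the bits of
constants.

\begin{lemma}\label{lem:embed}
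Over nested words, every \nmitl{} formula can be translated in polynomial
time into an equivalent \lemitl{} formula with the same intervals.
\end{lemma}
\begin{proof}
We assign a set of \emph{moves} $\langle\alpha,e,\beta\rangle$ to each
modality.
\begin{center}
\begin{tabular}{lcl}
\toprule
modality & $\eps$ & moves\\
\midrule
$\until^g$ & $+1$ & $\langle\top,0,\top\rangle$\\
$\since^g$ & $-1$ & $\langle\top,0,\top\rangle$\\
$\until^a$ & $+1$ &
  $\langle\top,1,\top\rangle$, $\langle\neg\call,0,\neg\ret\rangle$\\
$\since^a$ & $-1$ &
  $\langle\top,1,\top\rangle$, $\langle\neg\ret,0,\neg\call\rangle$\\
$\since^c$ & $-1$ & $\langle\neg\ret,0,\call\rangle$\\
\bottomrule
\end{tabular}
\end{center}
The automaton has an initial location $s_0$ and a final location $s_1$.
Each move gives a loop on $s_0$ labelled $\alpha,e,\beta\wedge\phi_1$ and a
transition from $s_0$ to $s_1$ labelled $\alpha,e,\beta\wedge\phi_2$. For
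$\since^c$ we also add the two moves of $\since^a$, unchanged, as loops on
$s_0$.

Only the last case needs an argument. A position has the same caller as its
abstract predecessor. If it has no abstract predecessor, there are two
cases. Either it is the first position or an unmatched return, and it has
no caller. Or it is not a return and immediately follows a call, which is
its caller. So the added loops, followed by the move for $\since^c$, lead
exactly to the caller.
\end{proof}

\paragraph{Pushdown automata}
A \emph{pushdown timed automaton} (\pta{}) is a timed automaton with a
stack that reads timed nested words. Its clocks start from $0$ at time $0$.
A transition reads a letter, tests a conjunction of constraints
$x\bowtie c$, and resets some clocks. On a call it pushes a symbol, and on
an internal position it leaves the stack alone. On a return it either
checks that the stack is empty or pops a specified symbol. A pop may test
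constraints ${\bowtie}\,c$ on the \emph{age} of the symbol, which is the
time since it was pushed. Acceptance is by final locations on finite words
and by a B\"uchi condition on infinite words. Without tests on ages, these
are the visibly pushdown timed automata used in~\cite{BMP18}.

Without clocks and ages, we get \emph{visibly pushdown automata} (\vpa{s})
over untimed nested words. The intersection of two \vpa{s} can be
constructed, and the emptiness of a \vpa{} decided, in polynomial
time~\cite{AM04}.

\paragraph{Verification problems}
The \emph{satisfiability} problem asks whether some timed nested word
satisfies a given formula. The \emph{model-checking} problem asks whether
all timed words accepted by a given \pta{} satisfy a given formula.

\begin{lemma}\label{lem:mc}
Given a \pta{} $\Sys$ and an \lemitl{} formula $\phi$, one can compute in
polynomial time a formula $\chi$ with $K(\chi)=K(\phi)$ that is satisfiable
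iff $\Sys$ accepts a timed word violating $\phi$.
\end{lemma}
\begin{proof}
We prefix words with an internal position at time $0$, marked by a fresh
proposition $\mathit{start}$. This does not change the matching. We also
take a fresh proposition for each transition of $\Sys$. A formula
$\phi_\Sys$ states the following.
\begin{itemize}[leftmargin=*]
\item The first position is internal and is the only one marked
$\mathit{start}$. Each later position carries exactly one transition, which
reads the letter there. These transitions form an accepting path from the
initial location. This is an \ltl{} property.
\item Each clock constraint holds. Let $r_x$ be the disjunction of
$\mathit{start}$ and the transitions that reset $x$. For
${\bowtie}\in\{\geq,>\}$, the constraint $x\bowtie c$ is
$(\neg r_x)\since_{\bowtie c}r_x$. The other constraints are negations of
these.
\item A return checks for the empty stack iff it has no
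$(1,-1)$-neighbour. Otherwise it pops the symbol pushed at that neighbour,
and its tests on the age hold. This is expressed by modalities that make
one backward step along a link, with lower bounds and their negations as
before.
\end{itemize}
Obtain $\phi^\circ$ from $\phi$ by conjoining $\neg\mathit{start}$ to the
test $\beta$ of every transition, so that the new position is never
visited. Since satisfaction is invariant under shifting all timestamps,
$\chi=\phi_\Sys\wedge\nextx\neg\phi^\circ$ is as required.
\end{proof}

\section{Restricting to one-sided intervals}\label{sec:onesided}

We cut a timed word into cells that are shorter than the interval under
consideration, and let the automaton count the cells it crosses. A link may
skip many cells at once, so we colour the cells cyclically. The colours at
the ends of a short link then tell how many cells it skips. Unlike
in~\cite{Ho19}, the positions being counted are given by fresh
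propositions.

\begin{theorem}\label{thm:onesided}
Given an \lemitl{} formula $\phi$, one can compute in time polynomial in
$|\phi|+K(\phi)$ an $\lemitl_{0,\infty}$ formula $\phi'$ with the following
property. A timed word satisfies $\phi$ iff it can be labelled with the
fresh propositions of $\phi'$ so as to satisfy $\phi'$.
\end{theorem}
\begin{proof}
Consider a subformula $\psi=\A^\eps_I$ where $I$ is not one-sided and has
endpoints $a<b$. Put $g=b-a$ and $K=\lfloor b/g\rfloor+1$.

\emph{Cells.} Take fresh propositions $\mu$ and $c_0,\dots,c_K$. We call
the positions satisfying $\mu$ \emph{marks} and the propositions $c_h$
\emph{colours}. Let $\theta_\psi$ state that, at every position,
\begin{itemize}[leftmargin=*]
\item $\mu\Leftrightarrow\neg(\top\since_{<g}\mu)$ holds;
\item exactly one colour holds; and
\item if there is a previous position, the colour is the previous colour
plus $1$ modulo $K+1$ at a mark, and the previous colour otherwise.
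\end{itemize}
This is an $\lemitl_{0,\infty}$ formula. Every timed word can be labelled
from left to right so as to satisfy it. Fix such a labelling, and let
$\cell(i)$ be the number of marks at or before $i$. Marks are at least $g$
time units apart, and every position is less than $g$ time units after the
last mark at or before it. Hence
\begin{align}
\cell(i)=\cell(j)&\ \Longrightarrow\ |\tau_i-\tau_j|<g,\label{eq:narrow}\\
|\tau_i-\tau_j|\leq b&\ \Longrightarrow\
  |\cell(i)-\cell(j)|\leq K.\label{eq:few}
\end{align}

\emph{Counting cells.} Let $\mathit{short}_e$ be the one-step modality,
with interval $[0,b]$, saying that the $(e,\eps)$-neighbour exists and is
at most $b$ time units away. For $0\leq k\leq K$, let $\A[k]$ have the
locations $S\times\{0,\dots,K\}$, the initial location $(s_0,0)$, and the
final locations $F\times\{k\}$. For every transition
$s\xrightarrow{\alpha,e,\beta}s'$ of $\A$, every colour $c_h$, and all
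$d,d'\geq0$ with $d+d'\leq K$, it has the transition
\[
(s,d)\xrightarrow{\ \alpha\wedge\mathit{short}_e\wedge c_h,\ \ e,\ \
\beta\wedge c_{h'}\ }(s',d+d'),
\]
where $h'=(h+\eps d')\bmod(K+1)$. By~\eqref{eq:few}, a step along an edge
of duration at most $b$ changes the cell by at most $K$. So $d'$ is exactly
this change. All steps go in the same direction, and we obtain two facts
about witnesses from the initial locations at a position $i$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Every witness $j$ for $\A[k]$ is a witness for $\A$, and
$\cell(j)=\cell(i)+\eps k$.
\item Every witness $j$ for $\A$ with $|\tau_j-\tau_i|\leq b$ is a witness
for $\A[k]$ with $k=|\cell(j)-\cell(i)|\leq K$.
\end{enumerate}

\emph{Splitting the interval.} Let $I^\downarrow$ and $I^\uparrow$ be the
downward and upward closures of $I$ in $\mathbb{R}_{\geq0}$. They are
one-sided and $I=I^\downarrow\cap I^\uparrow$. We claim that $\psi$ is
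equivalent, at every position $i$, to
\begin{equation}\label{eq:split}
\bigvee_{0\leq k\leq K}\big(\A[k]^\eps_{I^\downarrow}\wedge
\A[k]^\eps_{I^\uparrow}\big).
\end{equation}
If $\psi$ holds, then~\eqref{eq:split} holds by (b). Conversely, suppose
that the $k$-th disjunct holds, with witnesses $j$ and $j'$ for its two
conjuncts. By (a), both are witnesses for $\A$ and they lie in the same
cell. If neither is at a distance in $I$ from $i$, then
$|\tau_j-\tau_i|\leq a$ and $|\tau_{j'}-\tau_i|\geq b$. This gives
$|\tau_j-\tau_{j'}|\geq g$, contradicting~\eqref{eq:narrow}.

To obtain $\phi'$, replace each such $\psi$ by~\eqref{eq:split}, innermost
first, and conjoin all the formulae $\theta_\psi$. Each $\psi$ contributes
$2(K+1)$ automata with $O(|\A|K^3)$ transitions each, and the old tests are
shared. The size is therefore polynomial in $|\phi|+K(\phi)$.
\end{proof}

\section{From $\lemitl_{0,\infty}$ to visibly pushdown automata}
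\label{sec:vpa}

Fix an $\lemitl_{0,\infty}$ formula $\phi$, and let $C\geq1$ be one more
than its largest constant. We give each modality of $\phi$ its own copy of
its automaton, and write $S$ and $F$ for the sets of all locations and all
final locations. A location $s$ inherits the direction $\eps_s$ of its
modality. We let $\opt_s$ be $\min$ if the interval of that modality is an
upper bound, and $\max$ if it is a lower bound.

\paragraph{Merging obligations}
All runs that reach a configuration $(i,s)$ have the same witnesses
available from there. Since the interval is one-sided, they also agree on
which witness is best: the nearest for an upper bound and the farthest for
a lower bound. One value per configuration therefore serves all of them. A
farthest witness need not exist, so we identify all the witnesses that are
too far away for their distance to matter.

Write $\fr(t)=t-\lfloor t\rfloor$. For integers $0\leq d,d'\leq C$, let
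$d\oplus d'=\min(d+d',C)$. In a timed word, put
\[
\ell(i,j)=\min\big(\,\big|\lfloor\tau_j\rfloor-\lfloor\tau_i\rfloor\big|,\
C\,\big).
\]
If $j$ lies between $i$ and $k$, then
$\ell(i,k)=\ell(i,j)\oplus\ell(j,k)$. For each $i$, only finitely many $j$
satisfy $\ell(i,j)<C$.

A \emph{key} is either $\infty$ or a pair in
$\{0,\dots,C-1\}\times\mathbb{R}$. Pairs are ordered lexicographically, and
$\infty$ is the greatest key. Define $d\oplus(d',f)$ to be $(d+d',f)$ if
$d+d'<C$ and $\infty$ otherwise, and let $d\oplus\infty=\infty$. The map
$\kappa\mapsto d\oplus\kappa$ is monotone. It is the identity for $d=0$ and
constant for $d=C$, and
$d\oplus(d'\oplus\kappa)=(d\oplus d')\oplus\kappa$.

For $j$ on the $\eps$-side of $i$, let
\[
\key_\eps(i,j)=\ell(i,j)\oplus\big(0,\eps\fr(\tau_j)\big).
\]
For every integer $0\leq c<C$ we have
\begin{equation}\label{eq:compare}
|\tau_j-\tau_i|\bowtie c\iff
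\key_\eps(i,j)\bowtie\big(c,\eps\fr(\tau_i)\big).
\end{equation}
Indeed, if $\ell(i,j)=C$, then $|\tau_j-\tau_i|>C-1\geq c$ and the key is
$\infty$. Otherwise
$|\tau_j-\tau_i|=\ell(i,j)+\eps(\fr(\tau_j)-\fr(\tau_i))$, and the second
summand lies in $(-1,1)$.

For a live configuration $(i,s)$, define
\[
\kappa^*(i,s)=\opt_s\{\key_{\eps_s}(i,j)\mid
j\text{ is a witness of }(i,s)\}.
\]
The set on the right is finite and non-empty. By~\eqref{eq:compare}, a
modality $\A^\eps_{\bowtie c}$ with initial location $s_0$ holds at $i$ iff
\begin{equation}\label{eq:truth}
(i,s_0)\text{ is live and }
\kappa^*(i,s_0)\bowtie\big(c,\eps\fr(\tau_i)\big).
\end{equation}

These values can be verified locally. Given a map $\kappa$ from live
configurations to keys, the \emph{candidates} of a live configuration
$(i,s)$ are
\begin{itemize}[leftmargin=*]
\item the key $(0,\eps_s\fr(\tau_i))$, if $s\in F$; and
\item the keys $\ell(i,j)\oplus\kappa(j,s')$, for all steps
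$(i,s)\to(j,s')$ to live configurations.
\end{itemize}
We call $\kappa$ \emph{stable} if $\kappa(i,s)$ is the $\opt_s$ of the
candidates of $(i,s)$ for every live $(i,s)$.

\begin{lemma}\label{lem:stable}
The map $\kappa^*$ is the only stable map.
\end{lemma}
\begin{proof}
The witnesses of $(i,s)$ are the witnesses of its successors, together with
$i$ if $s\in F$. For a witness $k$ of a successor $(j,s')$ we have
$\key_{\eps_s}(i,k)=\ell(i,j)\oplus\key_{\eps_s}(j,k)$. Monotone maps
commute with $\min$ and $\max$ of finite sets, so $\kappa^*$ is stable.

Let $\kappa$ and $\kappa'$ be stable. Fix a modality with direction $\eps$
and a position $i$. We show that
\begin{equation}\label{eq:unique}
\ell(i,j)\oplus\kappa(j,s)=\ell(i,j)\oplus\kappa'(j,s)
\end{equation}
for all live configurations $(j,s)$ of this modality with $j$ on the
$\eps$-side of $i$. If $\ell(i,j)=C$, both sides are $\infty$. Finitely
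many positions $j$ remain, and we treat them from the farthest to $i$. By
stability, the left-hand side is the $\opt_s$ of the following keys:
$\key_\eps(i,j)$ if $s\in F$, and $\ell(i,j')\oplus\kappa(j',s')$ for the
live successors $(j',s')$ of $(j,s)$. The same holds for $\kappa'$. Each
$j'$ is farther from $i$ than $j$, so~\eqref{eq:unique} follows by
induction. The case $j=i$ gives $\kappa(i,s)=\kappa'(i,s)$.
\end{proof}

\paragraph{Certificates}
The conditions above use fractional parts only to compare them, and only at
equal or neighbouring positions. We can therefore replace the timestamps by
finite labels. Let $V=S\cup\{\now\}$, and introduce an unknown $x(i,v)$ for
each position $i$ and each $v\in V$. The unknown $x(i,\now)$ stands for
$\fr(\tau_i)$, and $x(i,s)$ for the fractional part of the timestamp of the
best witness of $(i,s)$.

An \emph{annotation} of an untimed linked word labels each position $i$
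with:
\begin{itemize}[leftmargin=*]
\item a set $T(i)$ of subformulae of $\phi$, claimed to hold at $i$;
\item the set of locations $s$ for which $(i,s)$ is \emph{claimed live},
and for each of these a number $d(i,s)\in\{0,\dots,C\}$ and a
\emph{pointer}, which is either `stop' or a transition leaving $s$;
\item a number $\ell(i,j)\in\{0,\dots,C\}$ for each edge $(i,j)$;
\item for $j=i$ and for each edge $(i,j)$, and for all $v,v'\in V$, one of
the symbols $<$, $=$, $>$, which \emph{prescribes} how $x(i,v)$ compares
with $x(j,v')$.
\end{itemize}
Steps are now defined by evaluating tests in $T$. Each configuration
claimed live is given the formal key
\[
\kappa(i,s)=d(i,s)\oplus\big(0,\eps_s\,x(i,s)\big).
\]
The \emph{constraint graph} $H$ has the unknowns as vertices. It has a
\emph{strict} arc from the smaller to the larger unknown for each
prescribed inequality, and non-strict arcs in both directions for each
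prescribed equality. A \emph{strict cycle} is a closed walk containing a
strict arc.

An annotation is a \emph{certificate} if it meets the following conditions.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item $\phi\in T(1)$, and each $T(i)$ agrees with $\sigma_i$ and respects
the Boolean connectives.
\item If $s\in F$, or if $(i,s)$ has a step to a configuration claimed
live, then $(i,s)$ is claimed live. The pointer of a configuration $(i,s)$
claimed live is either `stop', with $s\in F$, or a transition that gives a
step to a configuration claimed live.
\item The map $\kappa$ is stable, and a modality belongs to $T(i)$ iff
\eqref{eq:truth} holds with $\kappa$ in place of $\kappa^*$. Here we read
`claimed live' for `live' and $x(i,\now)$ for $\fr(\tau_i)$.
\item If $\ell(i,i+1)=0$, then $x(i,\now)\leq x(i+1,\now)$ is prescribed.
\item For every link $(i,j)$,
$\ell(i,j)=\ell(i,i+1)\oplus\dots\oplus\ell(j-1,j)$. If the word is
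infinite, then $\ell(i,i+1)>0$ for infinitely many $i$.
\item There is no infinite path along pointers.
\item $H$ has no strict cycle.
\end{enumerate}
In (C3), stability means that $\kappa(i,s)$ is at least as good as every
candidate and equal to one of them. Each comparison needed in (C3) is thus
decided by the stored integers and at most one prescribed symbol. So
(C1)--(C4) are \emph{local}: they involve only the labels of a position and
of its neighbours.

\begin{proposition}\label{prop:cert}
A linked word has a timing that satisfies $\phi$ iff it has a certificate.
\end{proposition}
\begin{proof}
Given such a timing, use the actual truth values, the actual live
configurations, and the actual values of $\ell$. Let pointers follow
shortest runs to final locations. For each live $(i,s)$, choose a witness
$j$ that attains $\kappa^*(i,s)$, and put $d(i,s)=\ell(i,j)$ and
$x(i,s)=\fr(\tau_j)$. Give the remaining unknowns at $i$ the value
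$\fr(\tau_i)$, and prescribe the actual comparisons. Then (C3) holds by
Lemma~\ref{lem:stable} and~\eqref{eq:truth}, and the other conditions are
immediate.

Conversely, take a certificate. Reachability in $H$ is a preorder on a
countable set. By (C7), the ends of a strict arc are not equivalent in this
preorder. Extend the quotient partial order to a linear order, and embed
that into the rationals of $(0,1)$. This gives values to the unknowns that
obey all the prescribed comparisons. Put
\[
\tau_i=x(i,\now)+\sum_{1\leq k<i}\ell(k,k+1).
\]
By (C4) this sequence is non-decreasing. By (C5) it is unbounded if the
word is infinite, and the stored numbers $\ell(i,j)$ are the actual ones.

We show by induction on subformulae that $T$ gives the actual truth values.
Condition (C1) covers propositions and Boolean connectives. Consider a
modality. By induction its tests are labelled correctly, so its steps in
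the certificate are the actual steps. Every live configuration is claimed
live, by the first part of (C2). Every configuration claimed live is live,
because its pointers lead to a final location by (C2) and (C6). By (C3),
$\kappa$ is stable on the configurations of this modality. The proof of
Lemma~\ref{lem:stable} treats each modality separately, so
$\kappa=\kappa^*$ on them. By (C3) and~\eqref{eq:truth}, the modality is
labelled correctly. Finally, $\phi\in T(1)$.
\end{proof}

\paragraph{Checking certificates}
From here on we work over nested words. A label consists of polynomially
many bits in $|\phi|$, even with constants in binary. We show that a \vpa{}
needs only polynomially many bits in its location and in each stack symbol.

\begin{proposition}\label{prop:vpa}
A \vpa{} accepting exactly the nested words labelled with certificates can
be constructed in time $2^{|\phi|^{O(1)}}$.
\end{proposition}
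\begin{proof}
The \vpa{} performs the following four checks in parallel.

\emph{Conditions (C1)--(C4).} At each position it guesses the label of the
next position, or that there is none. At a call it also guesses the label
of the matching return, or that there is none. It keeps the previous label
in its location, and pushes the label of a call together with the guess. It
can then evaluate the local conditions, and verify a guess on reaching the
position concerned.

A call guessed to be unmatched pushes a symbol that cannot be popped. For
the opposite guess, the \vpa{} maintains a bit that is $1$ iff some open
call has been guessed to be matched. The bit is saved on calls and restored
on returns. We require it to be $0$ infinitely often, or at the end of a
finite word. If a call is wrongly guessed to be matched, the bit stays $1$
from then on. If all guesses are right, the bit is $0$ after each outermost
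matched return, and outside matched calls, so the requirement is met.

Call a position $i$ \emph{free} if no link $(c,r)$ has $c\leq i<r$. We have
just seen that an infinite word has infinitely many free positions, and
that the bit identifies them.

\emph{Condition (C5).} The \vpa{} stores the $\oplus$-sum of the numbers
$\ell(k,k+1)$ since the last open call. At a call it pushes this sum and
restarts from $0$. At the matching return it compares the sum with the
label of the link, and then adds it to the popped value. The second half of
(C5) is a B\"uchi condition.

\emph{Condition (C6).} Only forward pointers in an infinite word can
violate it. We use the breakpoint construction of Miyano and
Hayashi~\cite{MH84} at the free positions. The \vpa{} follows a set of
configurations along their pointers, initially the empty set. Those that
jump along a link wait on the stack until the return. When no followed
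configuration is present at a free position, the \vpa{} signals. It then
starts to follow all the configurations at that position that are claimed
live and have direction $+1$. We require infinitely many signals.

An infinite pointer path visits every free position after its start. It is
therefore followed from the next signal onwards, and prevents any further
signal. If there is no infinite path, the finitely many paths being
followed all end, and another signal occurs.

\emph{Condition (C7).} Let $H_i$ be the subgraph of $H$ induced by the
positions up to $i$. For a set $U$ of such positions, the \emph{summary}
$R_i[U]$ records two bits for each ordered pair of vertices at positions in
$U$. One says whether $H_i$ has a walk from the first vertex to the second.
The other says whether it has such a walk with a strict arc. Let $o(i)$ be
the last call open after $i$; we omit it from $U$ if there is none. We
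maintain the following invariant after position $i$:
\begin{itemize}[leftmargin=*]
\item the location contains $R_i[\{o(i),i\}]$;
\item for each open call $c$, the stack contains $R_c[\{o(c-1),c\}]$.
\end{itemize}
Call an arc of $H_{i+1}$ \emph{new} if it touches position $i+1$. The new
arcs are known from the labels available to the \vpa{}.

Suppose first that $i+1$ is not a matched return. Then new arcs touch only
$i$ and $i+1$. Hence $R_{i+1}[\{o(i),i,i+1\}]$ is obtained by closing the
current summary and the new arcs under concatenation. It contains the next
summary and, if $i+1$ is a call, the summary to be pushed.

Suppose now that $i+1$ is the return matched with $c=o(i)$. Let
$U=\{o(c-1),c,i,i+1\}$, and note that $o(i+1)=o(c-1)$. Take a walk in
$H_{i+1}$ between vertices at positions in $U$, and cut it at every visit
to these positions. New arcs touch only $c$, $i$, and $i+1$, so each piece
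is either a new arc or a walk in $H_i$. Since $c$ is open after $i$, no arc
of $H_i$ joins a position before $c$ to a position after $c$. A piece in
$H_i$ therefore stays within the positions up to $c$, or within the
positions from $c$ to $i$. In the first case it is recorded in the popped
summary, and in the second case in the current one. So $R_{i+1}[U]$ is the
closure under concatenation of these two summaries and the new arcs.

The \vpa{} rejects as soon as a vertex at the current position has a walk
to itself with a strict arc. Every strict cycle is finite, so it is
detected at its rightmost position.

Each check uses polynomially many bits in the location and in each stack
symbol. There are only a constant number of B\"uchi conditions, which are
combined in the usual way.
\end{proof}

\begin{theorem}\label{thm:upper}
Satisfiability of an \lemitl{} or \nmitl{} formula $\phi$ over timed nested
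words is decidable in time $2^{(|\phi|+K(\phi))^{O(1)}}$. Model checking a
\pta{} $\Sys$ against $\phi$ is decidable in time
$2^{(|\Sys|+|\phi|+K(\phi))^{O(1)}}$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:embed} and~\ref{lem:mc}, it suffices to decide
satisfiability for \lemitl{}. Apply Theorem~\ref{thm:onesided}, and
construct the \vpa{} of Proposition~\ref{prop:vpa} for the resulting
formula. By Proposition~\ref{prop:cert}, this \vpa{} is non-empty iff
$\phi$ is satisfiable.
\end{proof}

\section{Hardness and extensions}

\paragraph{A matching lower bound}
A narrow interval far from $0$ lets a formula compare exponentially long
blocks of a word. This is the usual source of $\mathrm{EXPSPACE}$-hardness
for metric logics~\cite{AH93,AFH96}. Adding a stack to an exponential-space
machine gives doubly exponential time, by the following theorem of
Cook~\cite{Cook71}. For $s(n)\geq\log n$, non-deterministic Turing machines
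with work space $s(n)$ and an additional unbounded stack accept exactly the
languages decidable in deterministic time $2^{O(s(n))}$.

\begin{theorem}\label{thm:complete}
Satisfiability and model checking for \nmitl{} and for \lemitl{} over timed
nested words are $\TWOEXP$-complete. They are $\EXP$-complete if the
constants in formulae are written in unary.
\end{theorem}
\begin{proof}
The number $K(\phi)$ is at most exponential in $|\phi|$, and at most linear
in the length of $\phi$ if constants are in unary. The upper bounds thus
follow from Theorem~\ref{thm:upper}. A formula $\phi$ is unsatisfiable iff
a \pta{} accepting all timed nested words satisfies $\neg\phi$. It remains
to prove the lower bounds for the satisfiability of \nmitl{}.

By Cook's theorem, a language in $\TWOEXP$ is accepted by a machine $M$
with a stack and a tape of $N$ cells, where $N$ is exponential in a
polynomial of the input length $n\geq1$. For a language in $\EXP$ we can
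take $N$ polynomial in $n$. We normalise $M$ as follows. We have
$N\geq n+3$, cell $1$ holds a border symbol $\#$, and the input follows it.
The head starts on cell $2$ and stays within cells $2,\dots,N$. The stack
is initially empty. Each transition pushes a symbol, pops a specified
symbol, or leaves the stack alone. A pop is blocked unless its symbol is on
top. In the accepting state, $M$ idles forever.

Write a configuration, without its stack, as $N$ letters, where the scanned
cell also carries the transition about to be taken. Concatenating the
configurations of a run gives a word $u_1u_2\dots$. As usual, correct tape
and state updates are described by conditions
$u_{i+N}\in\mathit{next}(u_{i-1},u_i,u_{i+1})$, where the only freedom is
the choice of the next transition. We use the letters as propositions, and
take the conjunction of three formulae.

The first states that every position carries exactly one letter. A position
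is a call if its letter pushes, a return if its letter pops, and internal
otherwise. Moreover, every position satisfies
\[
\nextx\top\Rightarrow(\nextx_{\geq1}\top\wedge\nextx_{\leq1}\top).
\]
Consecutive positions are then exactly one time unit apart, so
$\eventually_{[N,N+1)}$ refers to the position $N$ steps ahead.

The second describes the initial configuration. It specifies the first
$n+1$ letters with nested $\nextx$, allowing any applicable first
transition. It also asserts $\globally_{(n,N)}\mathit{blank}$ and
$\eventually_{[N,N+1)}\#$.

The third is $\mathit{ok}\until\mathit{acc}$. Here $\mathit{acc}$ is the
disjunction of the letters that carry a transition from the accepting
state. The formula $\mathit{ok}$ is the conjunction, over all letters
$u,u',u''$ and all stack symbols $\gamma$, of
\begin{gather*}
(\prevy u\wedge u'\wedge\nextx u'')\Rightarrow
\eventually_{[N,N+1)}\textstyle\bigvee\mathit{next}(u,u',u''),\\
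\mathit{pop}_\gamma\Rightarrow(\bot\since^a\mathit{push}_\gamma),
\end{gather*}
where $\mathit{pop}_\gamma$ and $\mathit{push}_\gamma$ are the disjunctions
of the letters that pop and push $\gamma$.

Consider a model, up to its first position satisfying $\mathit{acc}$. The
letters spell out successive configurations, and the open calls spell out
the stack. Every pop is legal, since the abstract predecessor of a return
is its matching call. So $M$ accepts. Conversely, an accepting run gives an
infinite model, and a sufficiently long prefix of it is a finite model. All
intervals are non-singular. The formula can be computed in polynomial time
if $N$ is written in binary, and also in unary if $N$ is polynomial.
\end{proof}

\paragraph{Beyond a single stack}
Nesting was used in our upper bound only to check certificates. If we give
up the complexity bound, both the structures and the modalities can be much
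more general. Let $\vartheta(y,z,X_1,\dots,X_n)$ be an \mso{} formula over
untimed linked words, using the order, the links, and the propositions. For
a direction $\eps$ and a non-singular interval $I$, it defines a modality
$\langle\vartheta\rangle^\eps_I(\phi_1,\dots,\phi_n)$. Its witnesses at $i$
are the positions $j$ on the $\eps$-side of $i$ such that
$\vartheta(i,j,P_1,\dots,P_n)$ holds, where $P_k$ is the set of positions
satisfying $\phi_k$. The modality holds at $i$ iff some witness $j$ has
$|\tau_j-\tau_i|\in I$. Automata modalities are a special case.

\begin{theorem}\label{thm:mso}
Let $\mathcal{C}$ be a class of finite or infinite linked words over which
\mso{} satisfiability is decidable. Given a formula built from
propositions, Boolean connectives, and modalities
$\langle\vartheta\rangle^\eps_I$, it is decidable whether some timing of
some word in $\mathcal{C}$ satisfies it.
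\end{theorem}
\begin{proof}
The proof of Theorem~\ref{thm:onesided} applies with $\A[k]$ replaced by
the conjunction of $\vartheta$ and $\cell(z)=\cell(y)+\eps k$, which is
\mso{}-definable from the marks. Facts (a) and (b) are then immediate. So
we may assume that all intervals are one-sided, at the price of
existentially quantified propositions.

For a modality $\psi$ and a position $i$, let $w_\psi(i)$ be the nearest
witness if the interval is an upper bound, and the farthest witness if it
is a lower bound. If $w_\psi(i)$ exists, then $\psi$ holds at $i$ iff
$|\tau_{w_\psi(i)}-\tau_i|$ lies in the interval. Otherwise there are two
cases. Either there is no witness, and $\psi$ is false. Or the interval is
a lower bound and there are infinitely many witnesses, and $\psi$ is true
because timings are unbounded.

We use certificates with a single unknown $x(i,\now)$ per position. The
label of $i$ consists of $T(i)$, the number $\ell(i,i+1)$, and symbols
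prescribing how $x(i,\now)$ compares with $x(i+1,\now)$ and with each
$x(w_\psi(i),\now)$. Here $w_\psi$ is computed from $T$, and
$\ell(i,w_\psi(i))$ is the $\oplus$-sum of the numbers between these two
positions. We require (C1), (C4), the second half of (C5), and (C7). We
also require that $\psi\in T(i)$ agrees with the case distinction above,
evaluated using~\eqref{eq:compare}.

A satisfying timing gives such a certificate. Conversely, a certificate
gives a timing as in Proposition~\ref{prop:cert}. By induction on
subformulae, $w_\psi$ is then the actual function and $T$ gives the actual
truth values. The labels range over a finite set. The functions $w_\psi$,
the sums capped at $C$, and reachability in the constraint graph are all
\mso{}-definable from the labels. The existence of a certificate is
therefore expressed by a computable \mso{} sentence.
\end{proof}

Theorem~\ref{thm:mso} applies to every \mso{}-definable class of finite
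linked words of bounded tree-width, since \mso{} satisfiability is
decidable over such a class~\cite{Seese91,MP11}. One example is the class
of multi-stack words with at most $k$ phases~\cite{LMP07}, with one kind of
link for each stack. Several restrictions of queue systems give further
examples~\cite{MP11}.

\section{Conclusion}

Forbidding singular intervals restores decidability for timed
specifications of recursive programs, as it does for flat ones. The logic
\nmitl{} is $\TWOEXP$-complete, and the second exponential is caused only
by intervals that are narrow compared with their distance from $0$. The
proof replaces two-sided constraints by one-sided ones, and keeps one
merged value for each position and automaton location.

Our reduction to one-sided intervals introduces fresh propositions. Over
ordinary timed words they can be avoided~\cite{Ho19}, and we have not
determined whether the same is true of \lemitl{} over nested words. It
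would also be useful to have a direct translation of \nmitl{} into pushdown
timed automata with global clocks, to which zone-based algorithms could be
applied.

\end{document}
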